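\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ri}{\overline{\mathcal{I}}}
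\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wl}{\omega_{\log}}

\begin{document}

\title[Wall-crossing in hybrid theory]{Wall-crossing in hybrid theory for all degrees, weights, and genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Landau--Ginzburg phase of a complete intersection in weighted projective space depends on a stability parameter. Clader--Ross and Clader--Janda--Ruan determined this dependence when the equations share one degree that is divisible by every weight. We remove both hypotheses, proving the wall-crossing formula for $J$-functions and, in every genus, for virtual cycles. We also prove the vanishing property for compact-type insertions conjectured by Clader--Janda--Ruan, and we extend the formula to the full state space.
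\end{abstract}

\maketitle

\section{Introduction}

Witten's gauged linear sigma model \cite{Witten}, formulated mathematically by Fan--Jarvis--Ruan \cite{FJR}, attaches two curve-counting theories to a nonsingular complete intersection
\[Y=\{F_1=\cdots=F_N=0\}\subseteq\P(w_1,\ldots,w_M)\]
of degrees $d_1,\ldots,d_N$. The positive phase is the quasimap theory of $Y$. The negative phase is a Landau--Ginzburg model fibered over $Z=\P(d_1,\ldots,d_N)$, which we call hybrid theory whether or not the degrees agree. Each phase depends on a parameter $\epsilon$, and changing $\epsilon$ should amount to an explicit change of variables, the mirror map.

In the positive phase, this was conjectured and proved in many cases by Ciocan-Fontanine--Kim \cite{CFK0,CFK}, and then proved for all GIT quotients by Zhou \cite{Z2}. In the negative phase, Ross--Ruan \cite{RR} and Zhou \cite{Z1} treated Fermat-type hypersurfaces. Clader--Ross \cite{CR} proved the genus-zero formula for complete intersections under the hypotheses
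\[d_1=\cdots=d_N=d\qquad\text{and}\qquad w_i\mid d\ \text{ for all }i.\]
Clader--Janda--Ruan \cite{CJR}, with an appendix by Zhou, extended it to every genus, under the same hypotheses and for insertions of compact type.

Both hypotheses matter in those works. Divisibility makes the genus-zero virtual cycle an Euler class, to which torus localization applies. Equality of the degrees supplies a ``good lift.'' Without one, \cite{FJR} provides only the $\epsilon=0+$ theory, which was studied in \cite{CR0}. This already excludes the Calabi--Yau threefolds of degrees $(2,4)$ and $(2,2,3)$. Chang--Guo--Li--Li--Zhou \cite{CGLLZ} have since constructed the missing moduli spaces $Z^\epsilon_{g,n,\beta}$, but we know of no wall-crossing formula for them.

We prove one here. Put $d=\min_jd_j$ and
\[\Sigma=\{\beta\in\Q_{>-1}\mid(\beta+1)d_j/d\in\Z\text{ for some }j\}.\]
The positive elements of $\Sigma$ are called \emph{walls}. For $\beta\in\Sigma$ and $a=(\beta+1)/d$, set
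\begin{equation}\label{eq:I}
I_\beta(z)=z\,\frac{\displaystyle\prod_{i=1}^M\prod_{\substack{0<b<aw_i\\ \langle b\rangle=\langle aw_i\rangle}}(-bz-w_iH)}{\displaystyle\prod_{j=1}^N\prod_{\substack{0<b<ad_j\\ \langle b\rangle=\langle ad_j\rangle}}(bz+d_jH)}\,\one_{(a)},\qquad\mu_\beta(z)=[I_\beta(z)]_+.
\end{equation}
Here $H=c_1(\O_Z(1))$, the class $\one_{(a)}$ is the fundamental class of a twisted sector, and $[\,\cdot\,]_+$ keeps the non-negative powers of $z$.

\begin{theorem}\label{thm:1}
Let $Y$ be a nonsingular complete intersection, with arbitrary weights and degrees. For every $\epsilon\in\Q_{>0}\cup\{0+\}$, the big $J$-functions of its hybrid theory satisfy
\[J^\epsilon(q,\bt(z),z)=J^\infty\Big(q,\ \bt(z)+\sum_{\beta\in\Sigma,\ 0<\beta\le1/\epsilon}q^\beta\mu_\beta(-z),\ z\Big).\]
\end{theorem}

The $J$-functions are defined in Section~\ref{sec:J}. Under the two hypotheses above, setting $\bt=0$ gives \cite[Theorem 1.1]{CR}. The statement for virtual cycles uses a map $c$ that contracts rational tails and maps $b_{\vec\beta}$ that turn marked points into basepoints; see Section~\ref{sec:bc}.

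\begin{theorem}\label{thm:2}
Let $Y$ be as in Theorem~\ref{thm:1}, and suppose that $2g-2+n+\epsilon\beta>0$. Then, in $A_*(Z^\epsilon_{g,n,\beta})$,
\begin{equation}\label{eq:main}
[Z^\epsilon_{g,n,\beta}]^\vir=\sum_{\beta_0+\cdots+\beta_k=\beta}\frac1{k!}\,b_{\vec\beta*}c_*\left(\prod_{i=1}^k\ev_{n+i}^*\big(\mu_{\beta_i}(-\psi_{n+i})\big)\cap[Z^\infty_{g,n+k,\beta_0}]^\vir\right),
\end{equation}
where $k\ge0$ and $\beta_1,\ldots,\beta_k$ run over the walls that are at most $1/\epsilon$.
\end{theorem}

This contains \cite[Theorem 1.2]{CR} and the negative-phase case of the main theorem of \cite{CJR}, and its proof uses neither. It covers the whole range of stability conditions in \cite{CGLLZ}. Remark~\ref{rem:sharp} shows that the change of variables cannot in general be continued beyond that range.

The virtual cycles in \eqref{eq:main} accept insertions of compact type. In Section~\ref{sec:broad} we define classes $\Lambda^\epsilon_{g,n,\beta}(\phi_1,\ldots,\phi_n)\in H_*(Z^\epsilon_{g,n,\beta})$ for arbitrary $\phi_k$ in the full state space $\cH$, by choosing lifts of the $\phi_k$ to a resolution. For compact-type insertions they equal $\prod_k\ev_k^*\phi_k\cap[Z^\epsilon_{g,n,\beta}]^\vir$.

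\begin{theorem}\label{thm:3}
The classes $\Lambda^\epsilon_{g,n,\beta}$ do not depend on the lifts. With the hypotheses and summation of Theorem~\ref{thm:2}, for all $\phi_1,\ldots,\phi_n\in\cH$,
\[\Lambda^\epsilon_{g,n,\beta}(\vec\phi\,)=\sum\frac1{k!}\,b_{\vec\beta*}c_*\Lambda^\infty_{g,n+k,\beta_0}\big(\vec\phi,\mu_{\beta_1}(-\psi_{n+1}),\ldots,\mu_{\beta_k}(-\psi_{n+k})\big).\]
\end{theorem}

We do not compare $\Lambda^\epsilon$ with the broad invariants defined through matrix factorizations in \cite{CFFGKS,FK}.

The difficulty at a wall is that many rational tails can become unstable at once. Zhou \cite{Z2} handles this by blowing up the stack of curves. We instead equip each quasimap with an $l$-dimensional linear system on its curve. As $l$ grows from zero to the dimension of the complete system, the moduli space passes from one side of the wall to the other. For a suitable integrand, each step receives a contribution from a single tail only, and \eqref{eq:main} reduces to a binomial identity.

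\subsection{Plan of the paper}
Section~\ref{sec:defs} sets up the theory and proves the vanishing property. In Section~\ref{sec:loc}, we construct a master space, prove that it is proper, and compute its localization contributions. Section~\ref{sec:wall} crosses one wall, and Section~\ref{sec:proofs} deduces the three theorems.

\subsection{Acknowledgments}
Several ideas below are borrowed. Master spaces go back to Thaddeus \cite{Th}. Semistable quasimaps, constant tails, the appearance of the $I$-function on them, and the method of Lemma~\ref{lem:one} follow Zhou \cite{Z2}. Auxiliary flags, weighted by the Euler class of their tangent bundle, are used in sheaf counting by Mochizuki \cite{Mo} and Joyce \cite{Jo}. The treatment of broad insertions is inspired by Kiem--Li \cite{KL2}, and the state space was first computed by Chiodo--Nagel \cite{CN}.

\section{Definitions and set-up}\label{sec:defs}

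We work over $\C$, with rational coefficients in Chow groups and homology. Nonsingularity of $Y$ means that $dF_1,\ldots,dF_N$ are independent at every nonzero common zero of the $F_j$. Let
\[X=\bigoplus_{i=1}^M\O_Z(-w_i),\qquad W=\sum_{j=1}^Np_jF_j(x):X\to\C,\]
where the $p_j$ are the coordinates on $Z$ and the $x_i$ are the fiber coordinates. The critical locus of $W$ lies in the zero section $Z$.

\subsection{State space}
For $m\in\Q/\Z$, call $x_i$ \emph{fixed} if $w_im\in\Z$, and $p_j$ \emph{fixed} if $d_jm\in\Z$. Let $M_m$ and $N_m$ count the fixed coordinates of each kind. When $N_m>0$, they span sectors $Z_m\subseteq X_m$ of the inertia stacks. The corresponding components of the rigidified inertia stacks $\ri Z\subseteq\ri X$ are
\[\overline Z_m\subseteq\overline X_m=\big[\big(\C^{M_m}\times(\C^{N_m}\setminus0)\big)/\Gamma_m\big],\qquad\Gamma_m=\C^*/\langle e^{2\pi\mathrm im}\rangle.\]
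The full state space is $\cH=\bigoplus_m\cH_m$, where $\cH_m=H^*(X_m,W^{-1}(1))$. Until Section~\ref{sec:broad}, we follow \cite{CR,CJR} and take insertions from
\[\widetilde\cH=\bigoplus_mH^*(Z_m)=\bigoplus_m\Q[H]/(H^{N_m})\cdot\one_{(m)}.\]
The class called $H$ in \cite{CR} is $d$ times ours.

\subsection{Moduli space}
A \emph{quasimap} consists of a connected $n$-pointed twisted curve $C$ of genus $g$, a line bundle $L$ on whose fibers the isotropy groups act faithfully, and sections
\[p_j\in H^0(C,P_j),\qquad P_j=L^{-d_j}\otimes\wl,\]
whose common zeros are finite in number and avoid the markings and nodes. Nodes are balanced, and markings are gerbes $\Delta_k$ without chosen sections. The \emph{degree} of a quasimap, or of a component, is that of $L^{-d}\otimes\wl$. The \emph{length} of a nonspecial point $y$ is
\[\min_j\ \frac d{d_j}(\ord_yp_j+1)-1.\]

\begin{definition}\label{def:stable}
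A quasimap is \emph{$\epsilon$-stable} if all lengths are at most $1/\epsilon$ and $(L^{-d}\otimes\wl)^\epsilon\otimes\wl$ is ample.
\end{definition}

For equal degrees this is the definition in \cite{CR}. In general it is the $\Omega$-stability of \cite[Definition 2.3]{CGLLZ}, for the set of invariants $\{p_1,\ldots,p_N\}$ and the parameter $A=(1+1/\epsilon)/d$. The range allowed there is $A>1/d$. Since $Z$ has a projective coarse space and the $p_j$ cut out the unstable locus, \cite[Theorems 2.4 and 2.5]{CGLLZ} show that the $\epsilon$-stable quasimaps of degree $\beta$ form a proper Deligne--Mumford stack $Z^\epsilon_{g,n,\beta}$. The symbols $\infty$ and $0+$ stand for sufficiently large and sufficiently small $\epsilon$.

Some $p_j$ is nonzero at each special point. Hence isotropy orders divide $D=\mathrm{lcm}(d_j)$, and degrees lie in $\frac1D\Z$. A component with $\deg\wl\ge0$ has non-negative degree, because some $P_j$ does and $d\le d_j$.

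A \emph{tail} is a smooth rational component whose only special point is one node. If $\deg L=-a$ on a tail, then $ad_j-1\in\Z_{\ge0}$ for some $j$, so its degree $ad-1$ lies in $\Sigma$. Lengths also lie in $\Sigma$. Thus, as long as $2g-2+n+\epsilon\beta>0$, stability changes only when $1/\epsilon$ crosses a wall.

\subsection{Multiplicities and evaluation maps}
The multiplicity of $L$ at a marking of order $r$ is the $m\in\frac1r\Z/\Z$ for which $L(-rm\Delta_k)$ has trivial monodromy there. Since the residue trivializes $\wl|_{\Delta_k}$, restricting $\vec p$ gives a map $\ev_k$ to $\overline Z_m$, with $\ev_k^*H=-c_1(L|_{\Delta_k})$. We write $\psi_k$ for the cotangent class of the coarse curve.

\subsection{Comparison maps}\label{sec:bc}
For a wall $\gamma$, we use the notation
\[a=(\gamma+1)/d,\qquad r=\text{the denominator of }a,\qquad n_j=ad_j-1>0.\]
Put $\epsilon_-=1/\gamma$, and let $\epsilon_+$ be slightly larger. A \emph{$\gamma$-tail} is a tail of degree $\gamma$; its node has order $r$. A \emph{$\gamma$-point} is a point of length $\gamma$, which means that $\ord\,p_j\ge n_j$ for all $j$, with equality for some $j$. Assume that
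\begin{equation}\label{eq:range}
2g-2+n+\beta/\gamma>0.
\end{equation}

Let $\fD$ be the smooth Artin stack of pairs $(C,L)$ with isotropy orders dividing $D$. Let $\fB\subseteq\fD$ be the open substack where $L^{-d}\otimes\wl$ is nef of degree $\beta$ and the ampleness condition holds for $\epsilon_+$. It is of finite type. Over $\fB$, the $\Q$-line bundle
\[\Theta=L^{-1}\otimes\wl^a\]
has degree zero on $\gamma$-tails and positive degree on all other components. By \eqref{eq:range}, the $\gamma$-tails are disjoint. A high power of $\Theta$ therefore contracts them in families, by a map $\kappa:C\to\overline C$; we keep the orbifold structure elsewhere. The $\gamma$-tails form a divisor $\cE$ on the smooth universal curve, and $\O(\cE)$ has degree $-1/r$ on each of them. With $s_\cE$ its canonical section, the formulas
\begin{equation}\label{eq:contract}
\kappa^*\overline\omega_{\log}=\wl(-r\cE),\qquad\kappa^*\overline L=L(-ra\cE),\qquad\kappa^*\overline p_j=p_j\,s_\cE^{rn_j}
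\end{equation}
define a quasimap on $\overline C$. Each $\gamma$-tail becomes a $\gamma$-point, and $\Theta=\kappa^*\overline\Theta$.

The same formulas, with $\cE$ replaced by a marking of multiplicity $\langle a\rangle$, turn that marking into a $\gamma$-point and raise the degree by $\gamma$.

The map $c:Z^\infty_{g,n,\beta}\to Z^\epsilon_{g,n,\beta}$ performs the contractions for all walls up to $1/\epsilon$, in increasing order. The map $b_{\vec\beta}:Z^\epsilon_{g,n+k,\beta_0}\to Z^\epsilon_{g,n,\beta}$ turns the last $k$ markings into points of lengths $\beta_1,\ldots,\beta_k$ and then performs the same contractions. It is defined where these markings have multiplicities $\langle(\beta_i+1)/d\rangle$.

\subsection{Virtual cycle}\label{sec:vir}
It is convenient to allow general constraints at the markings. Let $\pi$ be the universal curve over $\fD$, and put $\cV=\bigoplus_iL^{w_i}\oplus\bigoplus_jP_j$. Let $\bX$ be the open part of the derived total space of $R\pi_*\cV$ where $\vec p$ defines a quasimap. The evaluation map $\bX\to(\ri X)^n$ is quasi-smooth.

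Let $\mathbf W$ be the sum of the $n$ copies of $W$ on $(\ri X)^n$, and let $\mathbf W^{-1}(0)$ be its derived zero locus. The pullback of $\mathbf W$ to $\bX$ is the sum of the residues of the section $W(\vec x,\vec p)$ of $\wl$. The trace map gives a null-homotopy of the sum of residues $R\pi_*\wl\to\O$, and hence an isomorphism
\begin{equation}\label{eq:shift}
\bX\times_{(\ri X)^n}\mathbf W^{-1}(0)\cong\bX\times\mathbb A^1[-1].
\end{equation}

A \emph{boundary condition} is a separated quasi-smooth Deligne--Mumford stack $S$ of finite type with a map to $\mathbf W^{-1}(0)$. For smooth $S$, this is just a map to $(\ri X)^n$ on which $\mathbf W$ vanishes. The stack $\bX(S)=\bX\times_{(\ri X)^n}S$ is quasi-smooth and maps to $\mathbb A^1[-1]$ by \eqref{eq:shift}. The differential of this map is a cosection $\sigma$ of the obstruction sheaf. On $H^1(\cV(-\sum\Delta_k))$, it is the Serre pairing with $dW(\vec x,\vec p)$, so it can vanish there only if $\vec x=0$.

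Let $\fG\to\fD$ be smooth, and let $\cM$ be a finite-type open Deligne--Mumford substack of the base change to $\fG$ of the stack of quasimaps. Applying cosection localization \cite{KL} to the part of $\bX(S)\times_\fD\fG$ over $\cM$ gives
\[[\cM]^\vir_S\in A_*\big(\cM\times_{(\ri X)^n}S\big).\]
We omit the subscript when $S=(\ri Z)^n$. In that case the $x_i$ are sections of $L^{w_i}(-\sum\Delta_k)$, and $[Z^\epsilon_{g,n,\beta}]^\vir$ is the usual virtual cycle, constructed as in \cite{FJR,CJR}. Correlators $\langle\cdots\rangle^\epsilon_{g,n,\beta}$ are integrals over it.

We use two results of Chang--Kiem--Li. The first is their localized virtual pullback \cite[Section 2.2]{CKL} along $\bX(S)\to S$. It is a homomorphism
\begin{equation}\label{eq:pullback}
f^!:A_*(S)\to A_*\big(\cM\times_{(\ri X)^n}S\big)\quad\text{with}\quad f^![S]^\vir=[\cM]^\vir_S.
\end{equation}
It is specialization to the relative normal cone followed by a localized Gysin map. Hence it commutes with Chern classes and with proper pushforward along maps of boundary conditions.

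The second is torus localization \cite[Section 3]{CKL}. For a $\C^*$-equivariant obstruction theory with invariant cosection, the localized virtual cycle is the sum over fixed loci of $[F]^\vir/e(N^\vir)$, provided that each $N^\vir$ is a two-term complex of vector bundles.

\subsection{Vanishing and pairing}
Let $e_m=\prod(-w_iH)$, the product being over the fixed $x_i$. Classes in opposite sectors $m$ and $-m$ are paired by
\[(\phi,\phi')=\int_{Z_m}\phi\,\phi'\,e_m.\]
Let $\cH^\ct$ be the quotient of $\widetilde\cH$ by the radical of this pairing.

Let $\widehat Y_m\subseteq\C^{M_m}$ be the derived zero locus of the $N_m$ polynomials $F_j$ with $p_j$ fixed; the other $F_j$ vanish identically on $\C^{M_m}$. Taking invariants in the Jacobian shows that $\widehat Y_m\setminus0$ is smooth of codimension $N_m$, or empty. The same equations cut out $A_m\subseteq\overline X_m$, and the identity $W=\sum p_jF_j$ makes $A_m$ a boundary condition for one marking.

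\begin{lemma}\label{lem:vanishing}
The following hold for all $g,n,\beta,\epsilon$.
\begin{enumerate}
\item If $S=A_m\times S'$, then $[Z^\epsilon_{g,n,\beta}]^\vir_S=0$.
\item If $\phi\in H^*(Z_m)$ and $\phi\,e_m=0$, then $\ev_k^*\phi\cap[Z^\epsilon_{g,n,\beta}]^\vir=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations of $A_m$ give a map from $\bigoplus\O(-d_j)$, summed over the fixed $p_j$, to the obstruction sheaf. By \eqref{eq:shift} and $W=\sum p_jF_j$, its composition with $\sigma$ is, up to sign, the value of $\vec p$ at the marking. This value is never zero. So $\sigma$ is everywhere surjective, which proves (1).

For (2), put $h=\max(M_m-N_m,0)$ and $h'=\max(N_m-M_m,0)$. The cone $\widehat Y_m$ has dimension $h$, so $h$ further quasihomogeneous equations cut it down to the origin. In its $\Gamma_m$-equivariant Chow group, we therefore have
\begin{equation}\label{eq:cone}
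H^h\cap[\widehat Y_m]^\vir=\lambda\,H^{h'}\cap[0]
\end{equation}
for some $\lambda\in\Q$. Pushing forward to $\C^{M_m}$ gives $\lambda=\prod(-d_j)/\prod(-w_i)\ne0$, with products over the fixed coordinates. Pull \eqref{eq:cone} back to $A_m\times(\ri Z)^{n-1}$ and apply \eqref{eq:pullback}. By (1), we get $\ev_k^*H^{h'}\cap[Z^\epsilon_{g,n,\beta}]^\vir=0$ on the sector $m$. Finally, $H^{h'}$ generates the annihilator of $e_m$.
\end{proof}

Part (2) is the all-genus form of \cite[Lemma 2.3]{CR}, conjectured in \cite[Conjecture 2.12]{CJR}. It shows that correlators descend to $\cH^\ct$.

\subsection{The $J$-function}\label{sec:J}
For $\bt(z)\in\cH^\ct[z]$ with formal coefficients, define
\begin{align*}
J^\epsilon(q,\bt,z)=\bt(-z)&+\sum_{\beta\in\Sigma,\ \beta\le1/\epsilon}q^\beta I_\beta(z)\\
&+\sum_{n,\beta,\phi}\frac{q^\beta}{n!}\Big\langle\frac\phi{z-\psi},\bt(\psi),\ldots,\bt(\psi)\Big\rangle^\epsilon_{0,1+n,\beta}\phi^\vee,
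\end{align*}
where $\phi$ and $\phi^\vee$ run over dual bases of $\cH^\ct$. In the setting of \cite{CR}, this is the explicit form of their $J$-function, and $I_0=z\one_{(1/d)}$. For unequal degrees, the role of $z\one$ is played by the finitely many terms with $\beta\le0$.

\section{Localization framework}\label{sec:loc}

Fix a wall $\gamma$ and a triple $(g,n,\beta)$ satisfying \eqref{eq:range}. Write $Z^\pm$, or $Z^\pm_{n,\beta}$, for $Z^{\epsilon_\pm}_{g,n,\beta}$. Let $\fZ$ be the Artin stack of quasimaps with $(C,L)\in\fB$ and all lengths at most $\gamma$. Inside it, $Z^+$ is the locus without $\gamma$-points and $Z^-$ is the locus without $\gamma$-tails. Formula \eqref{eq:contract} gives a map $c:\fZ\to Z^-$.

On a $\gamma$-tail, choose an affine coordinate $t$ with the node at infinity. Then $p_j$ is a polynomial of degree at most $n_j$, with equality for some $j$. So all lengths on the tail are at most $\gamma$. The tail contains a $\gamma$-point exactly when, after translating $t$, each $p_j$ is a scalar multiple of $t^{n_j}$ (zero if $n_j\notin\Z$). We then call the tail \emph{constant}.

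Automorphisms of a tail fix the barycenter of the zeros of any $p_j$ of degree $n_j$, and rotation about that point scales the coefficient of $t^e$ in $p_j$ with weight $n_j-e$. Since $Z^-$ is Deligne--Mumford, the identity component of the automorphism group of $\xi\in\fZ$ is therefore isogenous to the torus that rotates its constant tails.

\subsection{The master space}
For a large multiple $\nu$ of $D$, consider the line bundle
\[\cF=\Theta^\nu\otimes\wl^{-1}\]
on the coarse curve, and its analogue $\overline\cF$ on $\overline C$. The curves $\overline C$ form a bounded family on which $\overline\Theta$ is ample. We can thus choose $\nu$ so that $\overline\cF$ has no $H^1$, even after twisting down by the images of all $\gamma$-tails and $\gamma$-points. We choose one $\nu$ that works for all of the pairs $(n+k,\beta-k\gamma)$.

The bundle $\cF$ has degree one on each $\gamma$-tail. It follows that $H^1(\cF)=0$, so $V=\pi_*\cF$ is a vector bundle on $\fB$. Let $\rho$ be its rank. By Riemann--Roch, the rank for $(n+k,\beta-k\gamma)$ is $\rho-k$. The sections supported on a $\gamma$-tail $E$ form a line
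\begin{equation}\label{eq:line}
\ell_E=\cF|_\infty\otimes T_\infty^*|E|\subseteq V,
\end{equation}
where $\infty$ is the node on the coarse tail $|E|$.

\begin{definition}
For $0\le l\le\rho$, let $\cM^l$ parameterize a quasimap $\xi\in\fZ$ and an $l$-dimensional subspace $U\subseteq V\oplus\C$ such that:
\begin{itemize}
\item[(S1)] for every $\gamma$-point $y$, the evaluation $U\to V\to\cF|_y$ is nonzero;
\item[(S2)] $U\cap\bigoplus_E\ell_E=0$, where $E$ runs over all $\gamma$-tails.
\end{itemize}
Let $\cG^l\subseteq\cM^l$ be the closed substack where $U\subseteq V$.
\end{definition}

Condition (S1) is open because the $\gamma$-points form a closed subset of the universal curve. Condition (S2) is open because $\bigoplus\ell_E$ is the fiberwise kernel of the bundle map $V\to\pi_*\overline\cF$. Directly from the definition,
\begin{equation}\label{eq:ends}
\cG^0=Z^+,\qquad\cG^\rho=Z^-.
\end{equation}

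\subsection{Properness}
Let $R=\bigcup_k\C[[s^{1/k}]]$, with fraction field $K$ and valuation $\val$. Working over $R$ absorbs the finite base changes in the valuative criterion.

\begin{lemma}\label{lem:box}
Let $\xi_K\in\fZ(K)$. There is a product $B=B_1\times\cdots\times B_k$ of closed intervals, with rational or infinite endpoints, whose rational points $\tau$ index the extensions $\xi_\tau\in\fZ(R)$ of $\xi_K$ up to unique isomorphism. There are also a free $R$-module $V^\circ\subseteq V_K$ and vectors $e_i\in V_K$ such that
\[V_{\xi_\tau}=V^\circ\oplus\bigoplus_iR\,s^{\tau_i}e_i,\]
and the following hold.
\begin{enumerate}
\item In the special fiber of $\xi_\tau$, the $\gamma$-tails correspond to the $i$ with $\tau_i>\inf B_i$, and $\ell_E$ is spanned by $s^{\tau_i}e_i$. The $\gamma$-points correspond to the $i$ with $\tau_i<\sup B_i$, and evaluation there is the coefficient of $s^{\tau_i}e_i$.
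\item The same holds for $\xi_K$, with the conditions $\inf B_i=-\infty$ and $\sup B_i=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z^-$ is proper, $c(\xi_K)$ has a unique extension $\overline\xi$, to which every extension of $\xi_K$ contracts. Let $y_1,\ldots,y_k$ be the $\gamma$-points of the special fiber of $\overline\xi$.

An extension is determined by its coarse curve. Indeed, the orbifold structure at a node is a root of the smoothing parameter \cite{Ol}, and such a root extends uniquely over $R$. The bundle $L$ is then recovered from \eqref{eq:contract}, and $\vec p$ from the generic fiber. The coarse curve agrees with that of $\overline\xi$ except near the $y_i$, and its special fiber has at most one tail over each $y_i$. It remains to decide, for each $i$ separately, for which tails $\vec p$ is regular.

Choose $j_0$ with $\ord_{y_i}\overline p_{j_0}=n_{j_0}$. In a local coordinate and frame, the derivative of $\overline p_{j_0}$ of order $n_{j_0}-1$ has a simple zero at $y_i$. It therefore cuts out a section $\varsigma_i$ through $y_i$. Every $\gamma$-point of $c(\xi_K)$ specializes to some $y_i$, and must then lie on $\varsigma_i$. There are two cases.

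\emph{Case 1: $\xi_K$ has no $\gamma$-tail over $\varsigma_i$.} Translate the local coordinate $u$ so that it vanishes on $\varsigma_i$, and write $\overline p_j=f_j(u)$. A model with a tail over $y_i$ is the blow-up of an ideal $(u-u_0,s^\tau)$, with $\val(u_0)>0$ and $\tau>0$. We let $\tau=0$ stand for no blow-up.

\emph{Case 2: $\xi_K$ has a $\gamma$-tail over $\varsigma_i$.} Let $u$ be an affine coordinate on it, centered at the barycenter of the zeros of $p_{j_0}$. Write $p_j=f_j(u)$, normalized so that the coefficient of $u^{n_j}$ is the value of $p_j$ at the node in a frame defined over $R$ on the other branch. Models of the tail are given by $u_0\in K$ and $\tau\in\Q$.

In both cases the tail has the coordinate $t=(u-u_0)/s^\tau$, and by \eqref{eq:contract},
\[p_j=s^{-\tau n_j}f_j(u_0+s^\tau t)\]
on it. Write $f_j=\sum_ef_{j,e}u^e$. Then $f_{j,e}\in R$ for $e\ge n_j$, the coefficient $f_{j_0,n_{j_0}}$ is a unit, and $f_{j_0,n_{j_0}-1}=0$. The coefficient of $t^{n_{j_0}-1}$ in $p_{j_0}$ is thus a unit times $u_0/s^\tau$. Regularity forces $\val(u_0)\ge\tau$, so we may take $u_0=0$ without changing the model. Now $\vec p$ is regular exactly when
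\[\tau\le\delta:=\min_{j,\ e<n_j}\frac{\val(f_{j,e})}{n_j-e}.\]
When this holds, $p_{j_0}$ is nonzero at the node, so the extension lies in $\fZ$. Its special fiber has a $\gamma$-point over $y_i$ exactly when $\tau<\delta$, and $\xi_K$ has one over $\varsigma_i$ exactly when $\delta=\infty$. In Case 1 we have $\delta>0$ and take $B_i=\{0\le\tau\le\delta\}$. In Case 2 we take $B_i=\{\tau\le\delta\}$.

Near $y_i$ we may trivialize $\overline\Theta^\nu$ and regard sections of $\cF$ as vector fields. Let $V^\circ$ consist of the sections of $\overline\cF$ that vanish along every $\varsigma_i$. In Case 1, let $e_i$ be a section of $\overline\cF$ that is a unit along $\varsigma_i$ and vanishes along the other $\varsigma_{i'}$; it exists by the choice of $\nu$. Extend all these sections over the tails of Case 2 as multiples of $u\partial_u$. In Case 2, let $e_i=\partial_u$, supported on the tail. The remaining assertions follow from $\partial_t=s^\tau\partial_u$ and $t\partial_t=u\partial_u$.
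\end{proof}

\begin{proposition}\label{prop:proper}
The stack $\cM^l$ is a proper Deligne--Mumford stack.
\end{proposition}

\begin{proof}
It is of finite type. Suppose that a nontrivial torus of automorphisms of $\xi$ preserves $U$. The weight spaces of $U$ of nonzero weight lie in $\bigoplus\ell_E$, so they vanish by (S2). But sections of weight zero vanish at the $\gamma$-point of any rotated tail, contradicting (S1). Hence automorphism groups are finite.

Let $(\xi_K,U_K)\in\cM^l(K)$. Each $\xi_\tau$ in Lemma~\ref{lem:box} carries a unique extension of $U_K$, with special fiber $U_\tau$. We must show that exactly one $U_\tau$ satisfies (S1) and (S2).

Write the Pl\"ucker vector of $U_K$ as $\sum_Ie_I\wedge u_I$, where $I\subseteq\{1,\ldots,k\}$ and $u_I\in\bigwedge^{l-|I|}(V^\circ\oplus R)\otimes K$. Put $\tau_I=\sum_{i\in I}\tau_i$ and $\chi=1/(k+1)$, and consider the convex piecewise linear function
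\[\varphi(\tau)=\max_{u_I\ne0}\big(\tau_I-\val(u_I)\big)-\chi\sum_i\tau_i\]
on $B$. At a rational point $\tau$, the sets $I$ attaining the maximum are those that occur in the Pl\"ucker vector of $U_\tau$. Equivalently, the coordinates indexed by $I$, together with some coordinates on $V^\circ\oplus R$, form a basis of $U_\tau^*$. The derivative of $\varphi$ in a direction $\lambda$ is
\begin{equation}\label{eq:derivative}
\max_I\lambda_I-\chi\sum_i\lambda_i,
\end{equation}
with the maximum taken over these sets.

Suppose that $U_\tau$ satisfies (S1) and (S2), and let $\lambda\ne0$ point into $B$. Each $i$ with $\lambda_i<0$ corresponds to a $\gamma$-tail. By (S2), the remaining coordinates span $U_\tau^*$. If $\lambda\le0$, some $I$ therefore has $\lambda_I=0$, and \eqref{eq:derivative} is positive. Otherwise, let $\lambda_{i_0}>0$ be the largest entry. Then $i_0$ corresponds to a $\gamma$-point, so its coordinate is nonzero on $U_\tau$ by (S1). Extend it to a basis that avoids the negative entries of $\lambda$. This gives $\lambda_I\ge\lambda_{i_0}$, and \eqref{eq:derivative} is again positive. By convexity, $\tau$ is the unique minimizer of $\varphi$.

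Conversely, if (S1) fails at $i$, then increasing $\tau_i$ has derivative $-\chi$. If (S2) fails, then every $I$ contains the index of a $\gamma$-tail, and decreasing all such coordinates at unit speed has derivative at most $-1+k\chi<0$. So a rational minimizer satisfies both conditions.

Finally, along an unbounded direction $\lambda$ of $B$, the asymptotic slope of $\varphi$ is \eqref{eq:derivative} with the maximum over all $I$ such that $u_I\ne0$. The argument above, applied to $U_K$ using Lemma~\ref{lem:box}(2), shows that this slope is positive. Hence $\varphi$ attains its minimum, and it does so at a rational point.
\end{proof}

\subsection{Fixed loci}
Let $1\le l\le\rho$. Let $\C^*$ act on $\cM^l$ by scaling the summand $\C$, whose equivariant Chern class we call $z$. As usual, we pass to a finite cover of $\C^*$ and allow fractional weights.

A point $(\xi,U)$ is fixed when some one-parameter group of automorphisms of $\xi$, combined with the action of weight one on $\C$, preserves $U$. Then $U=\bigoplus U_w$ is graded. By (S2), $U_w=0$ for $w\ne0,1$, and $U_1$ injects into $\C$. By (S1), each rotated tail $E$ has $\ell_E$ of weight one, and $U_1$ surjects onto $\ell_E$. The fixed loci are therefore:
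\begin{enumerate}
\item $\cG^l$, where $U\subseteq V$;
\item $\cG^{l-1}$, where $U\supseteq\C$;
\item for each $k\ge1$, a locus $F_k$ where exactly $k$ constant tails are rotated, and $U_1$ maps isomorphically to $\C$ and to each of their lines $\ell_E$.
\end{enumerate}

\subsection{Localization contributions}
Fix a boundary condition $S$ for the first $n$ markings, and give all further markings the condition $\ri Z$. Through the end of Theorem~\ref{thm:wall}, all virtual cycles are taken with these conditions and live on fiber products with $S$, which we suppress.

On any Grassmann bundle, let $\T$ be the relative tangent bundle. Define
\[\Phi^l_{n,\beta}=c_*\big(e(\T)\cap[\cG^l]^\vir\big)\in A_*(Z^-_{n,\beta}),\]
using $\Gr(l,V)$. Let $b:Z^-_{n+1,\beta-\gamma}\to Z^-_{n,\beta}$ turn the last marking into a $\gamma$-point. It contracts nothing, since it preserves the degrees of $\Theta$. Put
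\[\mathsf B(\alpha)=b_*\big(\ev_{n+1}^*(\mu_\gamma(-\psi_{n+1}))\cap\alpha\big).\]

We apply localization to the equivariant class
\begin{equation}\label{eq:integrand}
c_*\big(c_{\mathrm{top}-1}(\T)\cap[\cM^l]^\vir\big),
\end{equation}
where now $\T$ belongs to $\Gr(l,V\oplus\C)$. By Proposition~\ref{prop:proper}, this class is defined and is polynomial in $z$. The \emph{residue} of a fixed locus is the coefficient of $z^{-1}$ in its contribution.

\begin{lemma}\label{lem:easy}
The residue of $\cG^l$ is $l\,\Phi^l_{n,\beta}$, and the residue of $\cG^{l-1}$ is $-(\rho-l+1)\Phi^{l-1}_{n,\beta}$. The loci $F_k$ with $k\ge2$ contribute zero.
\end{lemma}

\begin{proof}
On $\cG^l$, we have $\T=\T'\oplus\mathcal N$, where $\T'$ is tangent to $\Gr(l,V)$ and $\mathcal N=\Hom(U,\C)$ is the virtual normal bundle. Since $\mathcal N$ has rank $l$ and weight one,
\[\frac{c_{\mathrm{top}-1}(\T)}{e(\mathcal N)}=c_{\mathrm{top}-1}(\T')+e(\T')\Big(\frac lz+O(z^{-2})\Big).\]
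On $\cG^{l-1}$ the computation is the same, with a normal bundle of rank $\rho-l+1$ and weight $-1$.

On $F_k$, pass to the finite \'etale cover that orders the $\gamma$-points of the $k$ rotated tails. The weight-one part of $(V\oplus\C)/U$ is the sum of their $k$ lines $\ell_E$, each isomorphic to $U_1$. So $\T$ has an equivariantly trivial summand of rank $k$. For $k\ge2$, this forces $c_{\mathrm{top}-1}(\T)=0$.
\end{proof}

\begin{lemma}\label{lem:tail}
The residue of $F_1$ is $-\mathsf B\,\Phi^{l-1}_{n+1,\beta-\gamma}$. Moreover, every $F_k$ has a virtual normal bundle that is a two-term complex of vector bundles.
\end{lemma}

\begin{proof}
Write $C=C'\cup E$, where $E$ is the rotated tail and the node $\Delta$ is the last marking of $C'$. Primes refer to the data $(n+1,\beta-\gamma)$, with last multiplicity $\langle a\rangle$.

\emph{Curves and subspaces.} Let $\widetilde\fG$ parameterize a pair $(C,L)\in\fB$, a $\gamma$-tail $E$, a nonspecial point $y\in E$, an isomorphism $\ell_E\cong\C$, and an $(l-1)$-dimensional space $U_0$ of sections of $\cF$ vanishing at $y$. The sections vanishing at $y$ restrict isomorphically to $V'$. Removing $E$ thus gives a map
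\[\widetilde\fG\to\Gr(l-1,V').\]
This map is a gerbe of degree $1/r$. Indeed, by \eqref{eq:line}, the trivialization of $\ell_E$ determines the two-pointed coarse tail up to unique isomorphism. The orbifold node is a choice of $r$th root of the tensor product of the two tangent lines. The bundle $L|_{C'}$ then extends uniquely over $E$.

Adding the graph of $\ell_E\cong\C$ to $U_0$ gives a second map $\widetilde\fG\to\Gr(l,V\oplus\C)$. Scaling $\C$ is undone by rotating $E$ about $y$, so this map is equivariant for the trivial action on its source. By \eqref{eq:line}, the equivariant class of $T_\infty^*|E|\cong T_yE$ is
\[\zeta=z-\nu H,\]
where $H$ is pulled back by $\ev_{n+1}$. The normal complex of the second map has three parts, all moving. They are the smoothing of the node, with class $(-\zeta-\psi_{n+1})/r$; the negative of the motion of $y$, with class $\zeta$; and the moving part $\T^{\mathrm{mov}}$ of $\T$.

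\emph{Sections.} Consider the exact sequences
\begin{gather*}
0\to P_j|_E(-\Delta)\to P_j\to P_j|_{C'}\to0,\\
0\to L^{w_i}|_{C'}(-\Delta)\to L^{w_i}\to L^{w_i}|_E\to0.
\end{gather*}
The bundle $P_j|_E(-\Delta)$ has no $H^1$. Its $H^0$ is spanned by the monomials $t^e$ with $0\le e<n_j$. Such a monomial vanishes at the node to coarse order $b=n_j-e$, so it has class $b\zeta+d_jH$. These are the factors in the denominator of \eqref{eq:I}.

The bundle $L^{w_i}|_E$ has degree $-aw_i<0$, so it has no $H^0$. Its $H^1$ is spanned by the \v Cech monomials with a pole at both $y$ and the node. If the pole at the node has coarse order $b$, then $b>0$ and $aw_i-b\in\Z_{>0}$, and the class is $-b\zeta-w_iH$. These are the factors in the numerator of \eqref{eq:I}.

All of these are moving. The fixed part of $R\pi_*\cV$ is therefore the complex on $C'$ that imposes the boundary condition $\ri Z$ at $\Delta$.

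\emph{The fixed locus.} Including this fixed part gives a map from the gerbe over the derived stack that defines $[\cG'^{\,l-1}]^\vir$ to the derived fixed locus over $F_1$. Conditions (S1) and (S2) for $U$ are equivalent to the same conditions for $U_0$ on $C'$. So the map is bijective on points and on automorphism groups. We have just seen that it is an isomorphism on tangent complexes, and hence it is an isomorphism.

The section $W(\vec x,\vec p)$ on $C$ is the extension by zero of the corresponding section of $\omega_{C',\log}(-\Delta)$. Extension by zero commutes with residues and traces, so the cosections agree. Thus $[F_1]^\vir$ pushes forward to $\frac1r[\cG'^{\,l-1}]^\vir$, and
\[\frac1{e(N^\vir)}=\frac{r\,I_\gamma(\zeta)}{(-\zeta-\psi_{n+1})\,e(\T^{\mathrm{mov}})}.\]

\emph{The residue.} On $F_1$, we have $\T=\T'\oplus\O\oplus\T^{\mathrm{mov}}$, with $\T'$ tangent to $\Gr(l-1,V')$. Hence $c_{\mathrm{top}-1}(\T)=e(\T')e(\T^{\mathrm{mov}})$. The contraction restricts to $b\circ c$, so the contribution of $F_1$ is
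\[b_*\left(\frac{I_\gamma(\zeta)}{-\zeta-\psi_{n+1}}\cap\Phi^{l-1}_{n+1,\beta-\gamma}\right).\]
Since $H$ is nilpotent, the coefficients of $z^{-1}$ and of $\zeta^{-1}$ agree. The coefficient of $\zeta^{-1}$ in $I_\gamma(\zeta)/(-\zeta-\psi)$ is $-\mu_\gamma(-\psi)$, which gives the stated residue.

For the last assertion, apply the two exact sequences to all $k$ rotated tails. If we omit $\vec x$, the moving part of the tangent complex has cohomology only in degree zero at every point, so it is a vector bundle $N_0$. The moving part for $\vec x$ has cohomology only in degree one, so it is $N_1[-1]$ for a vector bundle $N_1$. Thus $N^\vir=[N_0\to N_1]$.
\end{proof}

\section{Wall-crossing at a single wall}\label{sec:wall}

\begin{theorem}\label{thm:wall}
Under \eqref{eq:range}, and for any boundary condition at the first $n$ markings,
\[[Z^-_{n,\beta}]^\vir=\sum_{k\ge0}\frac1{k!}\,\mathsf B^k\,c_*[Z^+_{n+k,\beta-k\gamma}]^\vir.\]
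\end{theorem}

\begin{proof}
Since \eqref{eq:integrand} is polynomial in $z$, the residues sum to zero. By Lemmas~\ref{lem:easy} and~\ref{lem:tail},
\[l\,\Phi^l_{n,\beta}=(\rho-l+1)\,\Phi^{l-1}_{n,\beta}+\mathsf B\,\Phi^{l-1}_{n+1,\beta-\gamma}\qquad(1\le l\le\rho).\]
Replacing $(n,\beta)$ by $(n+1,\beta-\gamma)$ preserves \eqref{eq:range} and lowers $\rho$ by one. Induction on $l$, for all these pairs at once, gives
\[\Phi^l_{n,\beta}=\sum_{k=0}^l\binom{\rho-k}{l-k}\frac{\mathsf B^k}{k!}\,\Phi^0_{n+k,\beta-k\gamma}.\]
The inductive step is the identity
\[(\rho-l+1)\binom{\rho-k}{l-1-k}+k\binom{\rho-k}{l-k}=l\binom{\rho-k}{l-k}.\]
Now take $l=\rho$ and use \eqref{eq:ends}. The moduli spaces with $k>\rho$ are empty, since they carry a bundle of rank $\rho-k$.
\end{proof}

One case relevant to the $J$-function violates \eqref{eq:range}, and we compute it directly.

\begin{lemma}\label{lem:one}
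For $\phi\in\widetilde\cH$, we have
\[\Big\langle\frac\phi{z-\psi}\Big\rangle^{\epsilon_+}_{0,1,\gamma}=\big(I_\gamma(z)-\mu_\gamma(z),\phi\big).\]
\end{lemma}

\begin{proof}
The curves here are irreducible. Otherwise one tail would carry the whole degree, and the other components would form an unstable chain. So each quasimap looks like a nonconstant $\gamma$-tail, with the marking in place of the node.

Let $Q$ parameterize such irreducible quasimaps, now allowing constant ones, together with a cotangent vector $v$ to the coarse curve at the marking. We require $v\ne0$ when the quasimap is constant. Where $p_j$ has degree $n_j$, a unique translation kills its subleading coefficient. The other lower coefficients of $\vec p$, and $v$, have positive weights under rotation. Hence $Q$ is smooth, and up to finite isotropy it is a bundle of weighted projective spaces over $\overline Z_{-a}$. In particular, it is proper.

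Since $H^0(L^{w_i})=H^1(P_j)=0$, the virtual cycle of $Z^{\epsilon_+}_{0,1,\gamma}=\{v=0\}$ is the Euler class of $\mathbb E=\bigoplus_iR^1\pi_*L^{w_i}(-\Delta_1)$. Let $\C^*$ scale $v$, so that the normal bundle of $\{v=0\}$ has class $\psi-z$. The other fixed locus consists of the constant quasimaps. It is isomorphic to $Z_a$, and its equivariant cotangent class is $z$. Its weights are those found in Lemma~\ref{lem:tail}, with $\zeta=z$ and without the node and $\T^{\mathrm{mov}}$. The twist by $\Delta_1$ adds the numerator factors with $b=0$, whose product is $e_a$. Therefore
\[\int_Q\ev_1^*\phi\cdot e(\mathbb E)=-\Big\langle\frac\phi{z-\psi}\Big\rangle^{\epsilon_+}_{0,1,\gamma}+\big(I_\gamma(z),\phi\big).\]
The left side is polynomial in $z$, so the negative powers on the right cancel.
\end{proof}

\begin{corollary}\label{cor:J}
We have $J^{\epsilon_-}(q,\bt(z),z)=J^{\epsilon_+}(q,\bt(z)+q^\gamma\mu_\gamma(-z),z)$.
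\end{corollary}

\begin{proof}
Expand the right side. Consider a nonzero correlator of degree $\beta_0$, with $n$ insertions of $\bt$ and $k$ insertions of $\mu_\gamma$. Stability gives $n+k-1+\beta_0/\gamma\ge0$, with equality only when $n=k=0$ and $\beta_0=\gamma$.

The maps $b$ and $c$ of Theorem~\ref{thm:wall} are isomorphisms of curves near the surviving markings, so they preserve evaluation maps and $\psi$-classes. By that theorem, the terms with strict inequality sum to the correlators in $J^{\epsilon_-}$. By Lemma~\ref{lem:one}, the remaining correlator and the term $q^\gamma\mu_\gamma(z)$ sum to $q^\gamma I_\gamma(z)$. This is the one term of $\sum q^\beta I_\beta$ that occurs in $J^{\epsilon_-}$ but not in $J^{\epsilon_+}$.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:1}}
Apply Corollary~\ref{cor:J} at each of the finitely many walls up to $1/\epsilon$. The shifts add. Each coefficient of $q^\beta$ is independent of $\epsilon$ once $\epsilon$ is small, which gives the case $\epsilon=0+$.\qed

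\begin{remark}\label{rem:sharp}
For unequal degrees, one might hope for further chambers in which only the lowest term $I_\beta$ survives, as in Gromov--Witten theory. The change of variables cannot in general be continued that far.

Take $Y\subseteq\P^5$ of degrees $(2,4)$, so that $I_{-1/2}=z\one_{(1/4)}$ and $I_0=\mu_0=\one_{(1/2)}$. In genus zero and degree zero, with all multiplicities $\frac12$, we have $p_2=0$, $L^2\cong\wl$, and $H^*(L)=0$. The moduli space is smooth, of degree $\frac12$ over $\overline\cM_{0,n}$. Its obstruction bundle $R^1\pi_*\wl^{-1}$ is the logarithmic tangent bundle, whose Euler number on $\overline\cM_{0,n}$ is $\chi(\cM_{0,n})=(-1)^{n-3}(n-3)!$. Hence
\[\sum_{k\ge0}\frac{t^k}{k!}\big\langle\one_{(1/2)},\ldots,\one_{(1/2)}\big\rangle^\infty_{0,3+k,0}=\frac1{2(1+t)}.\]
Undoing the shift by $\mu_0$ means evaluating at $t=-1$, which is a pole.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:2}}
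We prove \eqref{eq:main} with any boundary condition at the first $n$ markings. Apply Theorem~\ref{thm:wall} at the largest wall $\gamma\le1/\epsilon$, then apply it to each resulting term at the next smaller wall, and so on. Condition \eqref{eq:range} persists, because the degrees are non-negative and the walls decrease. At each step, the insertions already present pass through $b$ and $c$ by the projection formula.

A term with $k_\gamma$ new markings from the wall $\gamma$ has coefficient $\prod_\gamma1/k_\gamma!$. By symmetry in the markings, this equals the sum over ordered tuples $(\beta_1,\ldots,\beta_k)$ with coefficient $1/k!$.

It remains to identify the composite of the maps. Like $b_{\vec\beta}\circ c$, it turns the last $k$ markings into basepoints and contracts certain rational trees, twisting by \eqref{eq:contract}. In both cases, the contracted trees are exactly those that are attached at one node, avoid the first $n$ markings, and have total degree at most $1/\epsilon$, where the $i$th new marking counts as $\beta_i$. The two maps thus agree on closed points, and so they induce the same pushforward on rational Chow groups.\qed

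\subsection{Proof of Theorem~\ref{thm:3}}\label{sec:broad}
Fix a sector $m$ and put $\Gamma=\Gamma_m$. Write $H_*^\Gamma$ for equivariant Borel--Moore homology.

\begin{lemma}\label{lem:state}
There is a natural isomorphism $\cH_m\cong H_*^\Gamma(\widehat Y_m)\big/\Q[H]\cdot[\widehat Y_m]^\vir$.
\end{lemma}

\begin{proof}
In $\mathbb V=\C^{M_m}\times\C^{N_m}$, the fiber $W^{-1}(1)$ is an affine bundle over $\C^{M_m}\setminus\widehat Y_m$. Thus $H^*_\Gamma(\mathbb V,W^{-1}(1))\cong H_*^\Gamma(\widehat Y_m)$. Removing $\{\vec p=0\}$ gives a long exact sequence that relates this group to $\cH_m$. Its third term is freely generated over $\Q[H]$ by the Thom class of $\{\vec p=0\}$. That term injects, since it injects into $H^*_\Gamma(\mathbb V)$.

Finally, this Thom class is a nonzero multiple of $[\widehat Y_m]^\vir$. Indeed, both are pulled back, by setting $f_j=F_j(x)$, from generators of the one-dimensional space $H^{2N_m}_\Gamma(\C^{2N_m},\{\sum p_jf_j=1\})$.
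\end{proof}

The stack $Y_m=[(\widehat Y_m\setminus0)/\Gamma]$ is smooth and proper, and possibly empty. Let $\widetilde Y_m\to\widehat Y_m$ be the weighted blow-up of the vertex. It is a line bundle over $Y_m$, whose fibers are scaled by $\Gamma$. The equivariant Euler class of this line bundle is not a zero divisor, so the blow-up sequence is short exact:
\begin{equation}\label{eq:blowup}
0\to H_*^\Gamma(Y_m)\to H_*^\Gamma(\{0\}\sqcup\widetilde Y_m)\to H_*^\Gamma(\widehat Y_m)\to0.
\end{equation}
By Lemma~\ref{lem:state} and Poincar\'e duality, each $\phi\in\cH_m$ therefore lifts to an equivariant cohomology class $\widehat\phi$ on $\{0\}\sqcup\widetilde Y_m$. Pull it back to
\[S_m=\big[\big((\{0\}\sqcup\widetilde Y_m)\times(\C^{N_m}\setminus0)\big)/\Gamma\big].\]
This is a smooth boundary condition, proper over $A_m$, and its first component is $\overline Z_m$.

For $\phi_k\in\cH_{m_k}$, put $S=\prod_kS_{m_k}$ and define
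\[\Lambda^\epsilon_{g,n,\beta}(\phi_1,\ldots,\phi_n)=\mathrm{pr}_*\big(\widehat\phi_1\cdots\widehat\phi_n\cap[Z^\epsilon_{g,n,\beta}]^\vir_S\big),\]
where $\mathrm{pr}$ is the projection to $Z^\epsilon_{g,n,\beta}$. A class of compact type lifts to the component $\{0\}$, so this extends the earlier insertions.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:state} and \eqref{eq:blowup}, there are two ways to change a lift.

The first is to add the difference of the two images of a class $\alpha$ on $Y_m$. We claim that each image gives the same result as inserting $\alpha$ with the boundary condition $Y_m\times\overline Z_m$. For the image on $\{0\}$, this holds because that boundary condition multiplies the moduli space and its virtual cycle by $Y_m$. For the image on $\widetilde Y_m$, note that $\alpha$ extends to $\widetilde Y_m$ and that the zero section represents a first Chern class. The claim then follows from the compatibilities of \eqref{eq:pullback}.

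The second is to add a $\Q[H]$-multiple of a lift of $[\widehat Y_m]^\vir$. If $M_m>N_m$, the fundamental class of $\widetilde Y_m$ is such a lift. Otherwise \eqref{eq:cone} gives a lift that is a multiple of a power of $H$ on $\{0\}$. In either case, push forward along $S_m\to A_m$ and use \eqref{eq:pullback}. The result is a multiple of a virtual cycle with boundary condition $A_m$ at that marking, which vanishes by Lemma~\ref{lem:vanishing}(1).

So $\Lambda^\epsilon_{g,n,\beta}$ is well defined. For the wall-crossing formula, take \eqref{eq:main} with the boundary condition $S$, cap with $\widehat\phi_1\cdots\widehat\phi_n$, and push forward by $\mathrm{pr}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGLLZ} H.-L. Chang, S. Guo, J. Li, W.-P. Li, and Y. Zhou. Stability conditions in the mathematical gauged linear sigma model. arXiv:2312.11174.

\bibitem{CKL} H.-L. Chang, Y.-H. Kiem, and J. Li. Torus localization and wall crossing for cosection localized virtual cycles. \emph{Adv. Math.} 308, 2017. arXiv:1502.00078.

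\bibitem{CN} A. Chiodo and J. Nagel. The hybrid Landau--Ginzburg models of Calabi--Yau complete intersections. \emph{Proc. Sympos. Pure Math.} 100, 2018.

\bibitem{CFFGKS} I. Ciocan-Fontanine, D. Favero, J. Gu\'er\'e, B. Kim, and M. Shoemaker. Fundamental factorization of a GLSM, Part I: Construction. arXiv:1802.05247.

\bibitem{CFK0} I. Ciocan-Fontanine and B. Kim. Wall-crossing in genus zero quasimap theory and mirror maps. \emph{Algebr. Geom.} 1, 2014.

\bibitem{CFK} I. Ciocan-Fontanine and B. Kim. Quasimap wall-crossings and mirror symmetry. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 131, 2020.

\bibitem{CJR} E. Clader, F. Janda, and Y. Ruan. Higher-genus wall-crossing in the gauged linear sigma model. With an appendix by Y. Zhou. \emph{Duke Math. J.} 170, 2021. arXiv:1706.05038.

\bibitem{CR0} E. Clader and D. Ross. Sigma models and phase transitions for complete intersections. arXiv:1511.02027.

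\bibitem{CR} E. Clader and D. Ross. Wall-crossing in genus-zero hybrid theory. arXiv:1806.08442.

\bibitem{FJR} H. Fan, T. Jarvis, and Y. Ruan. A mathematical theory of the gauged linear sigma model. \emph{Geom. Topol.} 22, 2018.

\bibitem{FK} D. Favero and B. Kim. General GLSM invariants and their cohomological field theories. arXiv:2006.12182.

\bibitem{Jo} D. Joyce. Enumerative invariants and wall-crossing formulae in abelian categories. arXiv:2111.04694.

\bibitem{KL} Y.-H. Kiem and J. Li. Localizing virtual cycles by cosections. \emph{J. Amer. Math. Soc.} 26, 2013.

\bibitem{KL2} Y.-H. Kiem and J. Li. Quantum singularity theory via cosection localization. \emph{J. Reine Angew. Math.} 766, 2020.

\bibitem{Mo} T. Mochizuki. \emph{Donaldson type invariants for algebraic surfaces}. Lecture Notes in Math. 1972, Springer, 2009.

\bibitem{Ol} M. Olsson. (Log) twisted curves. \emph{Compos. Math.} 143, 2007.

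\bibitem{RR} D. Ross and Y. Ruan. Wall-crossing in genus zero Landau--Ginzburg theory. arXiv:1402.6688.

\bibitem{Th} M. Thaddeus. Geometric invariant theory and flips. \emph{J. Amer. Math. Soc.} 9, 1996.

\bibitem{Witten} E. Witten. Phases of $N=2$ theories in two dimensions. \emph{Nuclear Phys. B} 403, 1993.

\bibitem{Z1} Y. Zhou. Higher-genus wall-crossing in Landau--Ginzburg theory. \emph{Adv. Math.} 361, 2020.

\bibitem{Z2} Y. Zhou. Quasimap wall-crossing for GIT quotients. \emph{Invent. Math.} 227, 2022. arXiv:1911.02745.

\end{thebibliography}

\end{document}
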